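# Well-Posedness of the KdV and Burgers Equations on $T^2=S^1\times S^1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sedra introduced KdV and Burgers equations on the torus whose space derivative is a Hamiltonian vector field $\xi_H$. He gave their Lax pairs and proposed a mapping between them. We solve the Cauchy problem for these systems with real fields. For real analytic $H$, the KdV equation is globally well posed in $C^\infty(T^2)$ if and only if $H$ has no nondegenerate saddle. This follows from a theorem for any vector field on a closed manifold: the KdV evolution preserves smoothness exactly when the derivative of the backward flow grows at most polynomially. In the presence of a saddle we find the optimal modulus of continuity of the solutions. We also show that analytic data can be Hölder continuous at a later time only if they are multi-solitons on every saddle connection. The Burgers equation always preserves smoothness, which obstructs mappings between the two systems.

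## 1. Introduction

The KdV equation and its Lax pair make sense whenever one has a derivation. Sedra [1, 2] took the Hamiltonian derivation $\xi=\xi_H=\{\log H,\cdot\}$ on the torus, with $H$ arbitrary, and obtained

$$\partial_tu=\xi^3u+6u\,\xi u. \tag{1}$$

His time is $t_3=4t$. He also obtained a Burgers equation and discussed a mapping between the two models. These constructions are formal and do not distinguish one $H$ from another. Here we ask for which $H$ equation (1) defines an evolution of fields on the torus.

Along each orbit of $\xi$, equation (1) is ordinary KdV with bounded data. Such data have a local theory due to Zhao [3], and step-like data were studied earlier [4]. Linear flows on tori give the quasi-periodic problem [5, 6]. The recent preprint [7] treats global well-posedness for smooth non-decaying data, and recovers the transverse derivatives in the quasi-periodic case. Ill-posedness caused by a vanishing dispersion coefficient is known for one-dimensional KdV-type equations [8, 9]. To our knowledge, regularity across the orbits of a general flow has not been determined before.

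Our results are the following.

- For any vector field on a closed manifold, (1) preserves smoothness if and only if the backward flow has polynomial derivative growth (Theorem 1).
- On $T^2$, with $H$ analytic, solutions are global, and the criterion becomes the absence of nondegenerate saddles (Theorem 2).
- For analytic data, Hölder continuity at a single nonzero time forces a multi-soliton profile on every saddle connection (Theorem 3).

We close with the Burgers equation and the consequences for Burgers–KdV mappings.

## 2. Setup of the KdV equation along a flow

### 2.1 Flows: basic properties

**1)** Write $z=e^{i\theta}$, $\omega=e^{i\psi}$. On the real torus the bracket of [1] is $-(z\omega)^{-1}(f_\theta g_\psi-f_\psi g_\theta)$. We drop the unimodular factor so that the vector field is real. The Lax pairs use only that $\xi$ is a derivation, so they are unaffected. We take $H$ real analytic with values in $(0,\infty)$ or in $S^1$, put $h=\log H$ or $h=-i\log H$ respectively, and set
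$$\xi_H=h_\theta\partial_\psi-h_\psi\partial_\theta .$$
A *nondegenerate saddle* is a critical point of $h$ with $\det\operatorname{Hess}h<0$.

**2)** Until Section 4, $\xi$ is any smooth real vector field on a closed Riemannian manifold $M$ of dimension $d$, with flow $\varphi_s$. Data are real. We consider $t\ge0$; negative times correspond to replacing $\xi$ by $-\xi$. Put
$$G(S)=\max_{0\le s\le S}\|D\varphi_{-s}\|_\infty .$$
The decisive condition is

$$G(S)\le C(1+S)^N\quad\text{for some }C,N\text{ and all }S\ge0. \tag{P}$$

**3)** Higher derivatives are controlled by $G$:

$$\|f\circ\varphi_{-s}\|_{C^k}\le C_k\big((1+s)G(s)\big)^{k^2}\|f\|_{C^k},\qquad s\ge0. \tag{2}$$

Indeed, let $T_k=\nabla^k(f\circ\varphi_{-s})$. Then $(\partial_s+\mathcal L_\xi)T_k$ is a combination of the $T_j$, $j<k$, with smooth coefficients. Pull-back by $\varphi_{-s}$ has norm at most $G(s)^k$ on covariant $k$-tensors. Duhamel's formula and induction give (2). In particular, all derivatives of $\varphi_s$ grow at most exponentially in both time directions.

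**4)** Let $\mu\ge1$ and $|\xi(y)|\ge\mu^{-1}$. On a ball $B(y,c/\mu)$ there is a function $\sigma$ with
$$\xi\sigma=1,\qquad |D^l\sigma|\le C_l\mu^l,$$
where the constants depend only on $\xi$. To see this, rescale the ball to unit size. For small $c$, the field $\xi/|\xi(y)|$ becomes close to a constant unit field, with all derivatives bounded, and the flow box theorem applies uniformly.

A *test function of scale $\mu$ at $y$* is a function $b=\chi(\mu(\cdot-y))$ supported in this ball, written in a chart of a fixed finite atlas. Here $\chi$ belongs to a fixed finite family of real bump functions with $\chi(0)=1$, whose differentials at $0$ form a basis.

### 2.2 The space $C_b^\infty$ and dispersive estimates

Let $C_b^\infty$ be the space of functions on $\mathbb R$ with all derivatives bounded, including the function itself. Primes denote $x$-derivatives. The next two propositions are tools, based on known methods: Kato's weighted estimates [10] and Zhao's frequency-dependent windows [3].

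**Proposition 1.** *Let $a,g\in C([0,T];C_b^\infty)$ with $a$ real, and let $w_0\in C_b^\infty$. Then*

$$w_t=w'''+(aw)'+g,\qquad w(0)=w_0 \tag{3}$$

*has a unique solution in $C([0,T];C_b^\infty)$. Let $N\ge2$, $\beta\ge1$, $j\ge0$ and $l=2N+j+1$. Put $\kappa(s)=(1+|s|)^{-N}$ for $s\le0$ and $\kappa(s)=e^{-\beta s}$ for $s\ge0$. With $I_y=[y-1,y+1]$,*

$$|w^{(j)}(t,x)|\le C\sum_{y\in\mathbb Z}\kappa(y-x)\Big(\|w_0\|_{C^l(I_y)}+\sup_t\|g\|_{C^l(I_y)}\Big). \tag{4}$$

*The constant depends only on $j,N,\beta,T$ and $\sup_t\|a\|_{C^{l+1}}$. In particular*

$$\|w(t)\|_{C^j}\le C\big(\|w_0\|_{C^{j+5}}+\sup_t\|g\|_{C^{j+5}}\big). \tag{5}$$

*Proof.* First let $g=0$ and let $w_0$ be supported in $I_0$. For a weight $m$ with $|m'|+|m'''|\le Cm$, integration by parts gives
$$\frac d{dt}\int m|w^{(j)}|^2\le3\int m'|w^{(j+1)}|^2+C\sum_{i\le j}\int m|w^{(i)}|^2 .$$
With $m=(1+x^2)^{i/2}$, these inequalities close on
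$$\sum_{i+j\le l}\int(1+x^2)^{i/2}|w^{(j)}|^2 .$$
The energy method therefore gives a Schwartz solution, and Sobolev's inequality gives $|w^{(j)}|\le C(1+|x|)^{-N}\|w_0\|_{C^l}$.

With $m=(\delta+e^{2\beta x})^{-1}$ we have $m'<0$, so the first term can be dropped. Letting $\delta\to0$ gives $|w^{(j)}|\le Ce^{\beta x}\|w_0\|_{C^l}$.

A partition of unity and Duhamel's formula now give existence and (4). For uniqueness, pair a solution with Schwartz solutions of the adjoint equation $\phi_t=\phi'''+a\phi'$. These exist backward in time by the same estimates with polynomial weights. ∎

**Proposition 2.** *For real $q\in C_b^\infty$, the equation $U_t=U'''+6UU'$ with $U(0)=q$ has a unique solution in $C^\infty([0,T];C_b^\infty)$, where $T$ and $\sup_t\|U\|_{C^1}$ are controlled by $\|q\|_{C^3}$. On any interval of existence $[0,T]$,*
$$\|U(t)\|_{C^k}\le C\|q\|_{C^{k+2}},\qquad k\ge1,$$
*with $C$ depending only on $k,T$ and $\sup_t\|U\|_{C^1}$. Hence $U$ continues as long as $\|U\|_{C^1}$ stays bounded.*

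*Proof.* Let $P_K$, $K=1,2,4,\dots$, be Littlewood–Paley projections and write $U_K=P_KU$. Set
$$\|f\|_{(K)}=\sup_y\|f\|_{L^2(y,y+K^2)},\qquad \|U\|_{X^s}=\sup_KK^s\|U_K\|_{(K)} .$$
Bernstein's inequalities give $\|U\|_{C^k}\lesssim\|U\|_{X^{k+1}}\lesssim\|U\|_{C^{k+2}}$. We have
$$\partial_tU_K=U_K'''+6UU_K'+6[P_K,U]U'.$$

Split $U=U_{\rm lo}+U_{\rm hi}$, where $U_{\rm lo}=\sum_{L<K/8}U_L$. In $[P_K,U_{\rm lo}]U'$ only frequencies $L\sim K$ of $U'$ contribute, and the commutator gains a factor $K^{-1}\|U'\|_\infty$. The term $[P_K,U_{\rm hi}]U'$ is bounded directly by $C\|U'\|_\infty\|U_{\rm hi}\|_{(K)}$. Therefore, for $s>0$,
$$\|[P_K,U]U'\|_{(K)}\lesssim\|U'\|_\infty\sum_{L\ge K/8}\|U_L\|_{(L)}\lesssim K^{-s}\|U'\|_\infty\|U\|_{X^s}.$$

Now differentiate $\int mU_K^2$, where $m$ is a bump of width $K^2$. The dispersive term $3\int m'(U_K')^2$ is $O(\|U_K\|_{(K)}^2)$. Taking suprema,
$$\|U(t)\|_{X^s}^2\le C\|q\|_{X^s}^2+C\int_0^t(1+\|U\|_{C^1})\|U\|_{X^s}^2\,dt' .$$
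The case $s=2$ gives the local time, and Gronwall's lemma gives the other bounds.

For existence, approximate $q$ locally by periodic data, uniformly bounded in each $C^k$. These have global smooth solutions [11], and Arzelà–Ascoli applies. For uniqueness, the difference of two solutions satisfies (3) with $a=3(U+\tilde U)$ and $g=0$. ∎

### 2.3 The KdV equation on $M$

Given $u_0\in C^\infty(M)$, let $U_p$ be the KdV solution with datum $q_p(x)=u_0(\varphi_xp)$. These data are bounded in $C_b^\infty$, uniformly in $p$. The *leafwise solution* of (1) is
$$u(t,p)=U_p(t,0).$$
By uniqueness, $U_p(t,x)=u(t,\varphi_xp)$, and any smooth solution of (1) coincides with $u$. We say that $u$ *exists on $[0,T]$* if every $U_p$ does and $|u|+|\xi u|$ is bounded there. This holds for some $T$ depending only on $\|u_0\|_{C^3}$. By (5), the map $u_0\mapsto u$ is continuous into the uniform norm on this interval.

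Apply (4) to $U_p-U_{p'}$, and let $r=\operatorname{dist}(p,p')\le\frac12$. The data differ by at most $C\min(1,re^{c|y|})$ in $C^l(I_y)$. Splitting the sum at $|y|=|\log r|/2c$ gives

$$|\xi^ju(t,p)-\xi^ju(t,p')|\le C_{j,N}|\log r|^{-N}\qquad\text{for all }j,N. \tag{6}$$

In particular $u$ and $\xi u$ are always continuous.

## 3. The regularity criterion

Let $\rho:[0,\infty)\to[0,\infty)$ be nondecreasing. Denote by $\mathcal A_\rho$ the set of $u_0\in C^\infty(M)$ for which there are $T,C>0$ with
$$|u(t,p)-u(t,p')|\le C\rho(\operatorname{dist}(p,p'))\qquad\text{for all }p,p'\text{ and }0\le t\le T .$$

**Theorem 1.**

*(a) If (P) holds, every leafwise solution is smooth on $[0,T]\times M$ whenever it exists on $[0,T]$. The Cauchy problem for (1) is locally well posed in $C^\infty(M)$.*

*(b) If (P) fails, then $\mathcal A_\rho$ is meagre in $C^\infty(M)$ for $\rho(r)=r$. Thus a generic smooth datum has no smooth solution on any interval $[0,T]$.*

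*(c) Suppose that $y\ne y'$, that $\xi(y)\ne0$, and that $\operatorname{dist}(\varphi_sy,\varphi_sy')\to0$ exponentially as $s\to+\infty$. Then (6) is optimal: $\mathcal A_\rho$ is meagre for every $\rho$ that is $O(|\log r|^{-N})$ as $r\to0$ for all $N$. This includes all Hölder moduli.*

For example, (a) applies to nilflows and horocycle flows, and (c) applies to Anosov flows.

### 3.1 Polynomial growth

*Proof of (a).* Let $\Lambda_n(x)=(1+x_-)^ne^{nx_+}$, where $x_\pm=\max(\pm x,0)$. Let $\Delta_e$ denote a finite difference in $p$, taken in a chart. We claim that for each $m$ there is $n$ such that, for all $j$,

$$|\partial_x^j\Delta_{e_1}\cdots\Delta_{e_m}U_p(t,x)|\le C_{j,m}\Lambda_n(x)|e_1|\cdots|e_m| . \tag{7}$$

At $t=0$ this follows from (2) and (P) for $x\le0$, and from the exponential bound for $x\ge0$. The case $m=0$ is Proposition 2.

Let $m\ge1$. By the discrete Leibniz rule, $w=\Delta_{e_1}\cdots\Delta_{e_m}U_p$ solves (3) with
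$$a=3(U_p+U_{p+e_1+\dots+e_m}).$$
The source $g$ is the $x$-derivative of a sum of products of two lower differences, which together use each $e_i$ once. By induction, and since $\Lambda_n\Lambda_{n'}=\Lambda_{n+n'}$, the source obeys a bound of the form (7).

We have $\Lambda_n(y)\le\Lambda_n(x)\Lambda_n(y-x)$. Hence (4), with $N=n+2$ and $\beta=n+1$, proves (7).

At $x=0$, (7) bounds all difference quotients of $u(t,\cdot)$. So $u(t)$ is bounded in every $C^m(M)$, and (1) gives smoothness in $t$. On the local existence interval these bounds are uniform on bounded sets of data. Interpolation with continuity in the uniform norm gives continuous dependence in $C^\infty$. ∎

### 3.2 Recovering the flow from the solutions

A wave packet of frequency $\lambda$ travels along $\xi$ with speed $3\lambda^2$. Short-time KdV solutions therefore carry information about the flow at long times. The nonlinear and dispersive corrections can be removed, to any order, by extrapolating in the amplitude and in the frequency.

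**Proposition 3.** *If $\mathcal A_\rho$ is not meagre, there is $k$ with the following property. For every $n$, all sufficiently large $\mu$, every test function $b$ of scale $\mu$, all $0\le s\le\mu$ and all $p,p'$,*

$$|b(\varphi_{-s}p)^2-b(\varphi_{-s}p')^2|\le C_n\big(\mu^k\rho(\operatorname{dist}(p,p'))+\mu^{-n}\big). \tag{8}$$

*Proof. Step 1: a ball of regular data.* Let $T_m$ be a common existence time for data with $\|u_0\|_{C^8}\le m$. Those among them that have modulus $j\rho$ on $[0,T_m/j]$ form a closed set. These countably many sets cover $\mathcal A_\rho$, so one of them has interior.

We thus find $u_0$, $k_0\ge8$ and $\delta,T,C>0$ such that all smooth data within $\delta$ of $u_0$ in $C^{k_0}$ have modulus $C\rho$ on $[0,T]$. By Proposition 2, their solutions are uniformly bounded in $C^6$ along orbits. Let $U=U_p$ belong to $u_0$. All estimates below are uniform in $p$ and $b$.

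*Step 2: extrapolation in the amplitude.* Fix large integers $n,J$, and let $\mu^6\le\lambda\le J\mu^6$. Put $F=be^{i\lambda\sigma}$, and let $f$ be its real or imaginary part. Then
$$\|f\|_{C^{k_0}}\le C\lambda^{2k_0},\qquad\|\xi^lf\|_\infty\le C_l\lambda^l .$$
Along each orbit define $w_j$ by
$$\partial_tw_j=w_j'''+6(Uw_j)'+3\sum_{i=1}^{j-1}(w_iw_{j-i})',$$
with $w_1(0,x)=f(\varphi_xp)$ and $w_j(0)=0$ for $j\ge2$. Induction with (5) gives
$$\|w_j\|_{C^l}\le C_{j,l}\lambda^{l+11j-6}.$$

Set $k_1=2k_0+12$ and $\epsilon_0=\lambda^{-k_1}$. For $0\le\epsilon\le n\epsilon_0$ and large $\mu$, the datum $u_0+\epsilon f$ lies in the ball of Step 1. Call its solution $U^\epsilon$.

The function $V=U+\sum_{j=1}^n\epsilon^jw_j$ is bounded in $C^6$. It solves KdV up to an error $O((\epsilon\lambda^{11})^{n+1})$ in $C^5$. Applying (5) with $a=3(U^\epsilon+V)$ gives $U^\epsilon=V+O(\lambda^{-n})$.

By Vandermonde interpolation there are constants $\alpha_l$, depending only on $n$, such that
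$$\sum_{l=0}^n\alpha_lU^{l\epsilon_0}=\epsilon_0w_1+O(\lambda^{-n}).$$
Let $w^\lambda$ solve $w_t=w'''+6(Uw)'$ with datum $F(\varphi_xp)$, and write $w^\lambda(t,p)$ for its value at $x=0$. Each solution in the sum above has modulus $C\rho$ on $M$. Hence

$$|w^\lambda(t,p)-w^\lambda(t,p')|\le C_n\lambda^{k_1}\big(\rho(\operatorname{dist}(p,p'))+\lambda^{-n}\big). \tag{9}$$

*Step 3: transport.* Write $w^\lambda=e^{i(\lambda x-\lambda^3t)}A(s,x)$ with $s=3\lambda^2t\le\mu$. For large $\mu$ these times lie in $[0,T]$. The equation becomes
$$A_s+A'=i\lambda^{-1}(A''+2UA)+\lambda^{-2}\big(\tfrac13A'''+2(UA)'\big).$$
The initial amplitude is $B(x)=b(\varphi_xp)e^{i\lambda(\sigma(\varphi_xp)-x)}$. Its phase is locally constant, because $\xi\sigma=1$. Thus

$$B^{(l)}(x)=(\xi^lb)(\varphi_xp)\,e^{i\lambda(\sigma(\varphi_xp)-x)}=O(\mu^l). \tag{10}$$

Expand $U(s/3\lambda^2,x)$ by Taylor's formula in time, and solve order by order for $A\sim\sum_j\lambda^{-j}A_j$. This gives $A_0=B(x-s)$ and, by induction,
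$$A_j=\sum_{l\le2j}c_{jl}(s,x)B^{(l)}(x-s).$$
The $c_{jl}$ do not depend on $\lambda$, and they and their $x$-derivatives are $O((1+s)^j)$. Hence
$$\lambda^{-j}\|A_j\|_{C^l}\le C\lambda^{-j}\mu^{3j+l}\le C\lambda^{-j/2}\mu^l .$$

Truncating at $j<J$ leaves a residual $O(\lambda^{-J/2}\mu^l)$ in $C^l$ in the equation for $A$. In the equation for $w^\lambda$, the residual is $O(\lambda^{7-J/2})$ in $C^5$. By (5), this also bounds the error in $w^\lambda$.

At $x=0$, the numbers $B^{(l)}(-s)$ share one unimodular factor, by (10). It disappears on taking the modulus, so

$$|w^\lambda(s/3\lambda^2,p)|^2=b(\varphi_{-s}p)^2+\sum_{j=1}^{J-1}\lambda^{-j}\Gamma_j(s,p)+O(\lambda^{7-J/2}). \tag{11}$$

Here the $\Gamma_j$ are independent of $\lambda$. The same expansion shows that $|w^\lambda|\le C$ at these times.

*Step 4: extrapolation in the frequency.* Choose $\gamma_1,\dots,\gamma_J$ with $\sum_l\gamma_ll^{-j}=\delta_{j0}$ for $0\le j<J$. Multiply (11) at $\lambda=l\mu^6$ by $\gamma_l$ and add. All the $\Gamma_j$ cancel, leaving $b(\varphi_{-s}p)^2+O(\mu^{42-3J})$.

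Now apply (9) to each term of the sum. Since $n$ and $J$ are arbitrary, we obtain (8) with $k=6k_1$. ∎

### 3.3 Loss of regularity

*Proof of (c).* Suppose that $\mathcal A_\rho$ is not meagre. In (8) take $b$ at $y$, and put $s=\mu$, $p=\varphi_\mu y$, $p'=\varphi_\mu y'$. For large $\mu$ the left side equals $1$. The right side is at most $C(\mu^k\rho(Ce^{-c\mu})+\mu^{-1})$, which tends to zero. ∎

*Proof of (b).* Suppose that (8) holds with $\rho(r)=r$ and that (P) fails. Put
$$A=2d+1,\qquad k'=Ak,\qquad K=2k'+A+d+1 .$$
For arbitrarily large $\mu$ there is a first time $s_*\le\mu$ at which $G(s_*)=\mu^K$. Constants below do not depend on $\mu$.

Let $s\le s_*$, and let $b$ be a test function of scale $\mu^A$. By (2), $g=b^2\circ\varphi_{-s}$ satisfies $\|g\|_{C^2}\le C\mu^L$, where $L=4(K+1)+2A$. Use (8) at scale $\mu^A$ with $n=L$, for points at distance $\mu^{-L}$. Taylor's formula then gives $|dg|\le C\mu^{k'}$. Since the differentials of the test functions span the cotangent space,

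$$\|D\varphi_{-s}(p)\|\le C\mu^{k'}\quad\text{if }s\le s_*\text{ and }|\xi(\varphi_{-s}p)|\ge\mu^{-A}. \tag{12}$$

It remains to control orbits that end where $\xi$ is small. Choose $p$ with $\|D\varphi_{-s_*}(p)\|=\mu^K$. Let $s_0$ be the last time in $[0,s_*]$ with $|\xi(\varphi_{-s_0}p)|\ge\mu^{-A}$, or $s_0=0$ if there is none. Put $p_1=\varphi_{-s_0}p$ and $s_1=s_*-s_0$. By (12), $\|D\varphi_{-s_0}(p)\|\le C\mu^{k'}$, so $s_1>0$. Also $|\xi(\varphi_{-s}p_1)|\le\mu^{-A}$ for $0\le s\le s_1$.

By (12) again, the function
$$p'\mapsto\max\big(\mu^{-A},|\xi(\varphi_{-s}p')|\big)$$
is Lipschitz with constant $C\mu^{k'}$. Put $r=\mu^{-k'-A-1}$. Backward orbits starting in $B(p_1,r)$ therefore have speed at most $2\mu^{-A}$ up to time $s_1$, and stay within $C\mu^{1-A}$ of $p_1$.

In a chart let $Q=-D\xi(p_1)$, and let $\nu$ be the largest real part of its eigenvalues. Schur triangularization gives
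$$e^{\nu s}\le\|e^{sQ}\|\le C\mu^{d-1}e^{\nu s},\qquad 0\le s\le\mu .$$
Differences of the above orbits, and solutions of the variational equation along them, satisfy $\dot Z=(Q+O(\mu^{1-A}))Z$. Gronwall's lemma and Duhamel's formula yield
$$|Z(s)-e^{sQ}Z(0)|\le C\mu^{2d-A}e^{\nu s}|Z(0)|=C\mu^{-1}e^{\nu s}|Z(0)| .$$

Take two orbits with initial difference of size comparable to $r$, in the direction most expanded by $e^{s_1Q}$. Their final difference is bounded, so $e^{\nu s_1}\le C/r$. It follows that $\|D\varphi_{-s_1}(p_1)\|\le C\mu^{d-1}/r$.

The chain rule now gives $\mu^K\le C\mu^{2k'+A+d}=C\mu^{K-1}$, which is false for large $\mu$. ∎

## 4. Conserved quantities and the equation on $T^2$

We return to $\xi=\xi_H$, with $H$ real analytic and nonconstant. We use two standard facts of analytic geometry [12].

- The fibres of an analytic map on a compact analytic manifold have a uniformly bounded number of connected components.
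- If the zero set $\mathcal Z$ of $\xi$ is nonempty, then $\operatorname{dist}(p,\mathcal Z)\le C|\xi(p)|^\vartheta$ for some $\vartheta>0$ (Łojasiewicz).

**Proposition 4.** *For every $u_0\in C^\infty(T^2)$ the leafwise solution exists for all times.*

*Proof.* The components of regular levels of $H$ are closed orbits, and their union is dense. By the first fact, the number of isolated intersections of a level with a coordinate circle is uniformly bounded. By Crofton's formula these orbits have uniformly bounded length, although their periods may be unbounded.

Since $|\xi^ju_0|\le C_j|\xi|$ for $j\ge1$, the datum $q$ on such an orbit satisfies
$$\|q\|_{C^3}+\sum_{j=1}^3\|q^{(j)}\|_{L^1}\le C,$$
uniformly in the orbit. The integrals are over one period. If the period is less than $1$, we use a multiple of it in $[1,2]$.

As in the step-like theory [4], put $v=U-q$. For any polynomial $f$,

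$$\Big|\frac d{dt}\int f(q)v\Big|=\Big|\int (f\circ q)'''U+3(f\circ q)'U^2\Big|\le C_f\big(1+\|v\|_2^2\big). \tag{13}$$

We combine (13) with the classical conserved quantities
$$\int U^2,\qquad\int(U'^2-2U^3),\qquad\int(U''^2-10UU'^2+5U^4).$$

The first gives $\|v\|_2^2=-2\int qv$. By (13) and Gronwall's lemma, $\|v\|_2$ and each $\int f(q)v$ are bounded on $[0,T]$.

The second gives
$$\|U'\|_2^2=\|q'\|_2^2+2\int(3q^2v+3qv^2+v^3)\le C_T(1+\|v\|_\infty).$$
Since $\|v\|_\infty^2\le\|v\|_2^2+2\|v\|_2\|v'\|_2$, both $\|U'\|_2$ and $\|v\|_\infty$ are bounded.

Consequently $\int UU'^2$ and $\int(U^4-q^4)$ are bounded. The third quantity then bounds $\|U''\|_2$, and hence $\|U'\|_\infty$.

These bounds are independent of the orbit. By density and (6), they bound $|u|+|\xi u|$ on all of $T^2$. Proposition 2 then continues the solution. ∎

**Proposition 5.** *If $H$ has no nondegenerate saddle, then $\|D\varphi_s\|_\infty\le C(1+|s|)^N$ for some $N$ and all real $s$.*

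*Proof.* Consider an orbit segment of duration at most $S$, with $S$ large. Put $\epsilon=S^{-B}$, where $B$ is fixed so large that $\epsilon^\vartheta+\epsilon S\le2S^{-3}$, and put $\delta=\epsilon S^{-2}$.

Suppose first that $|\xi|\ge\delta$ on the whole segment. Write a solution of the variational equation as
$$Z=\alpha\,\xi+\gamma\,\xi^\perp/|\xi|^2 .$$
The flow preserves area and $\xi$, so $\gamma$ is constant. Substitution gives $|\dot\alpha|\le C|\gamma|\delta^{-2}$. Hence $|Z(s)|\le CS\delta^{-2}|Z(0)|$.

Otherwise the segment contains a point $p$ with $|\xi(p)|<\delta$. Let $p_0$ be a nearest zero of $\xi$. For $|s|\le S$, and as long as $|\xi|\le\epsilon$, the orbit of $p$ stays within $CS^{-3}$ of $p_0$.

The matrix $Q=D\xi(p_0)$ is traceless, and $\det Q=\det\operatorname{Hess}h(p_0)\ge0$. Thus $\|e^{sQ}\|\le CS$, and Gronwall's lemma gives $\|D\varphi_s(p)\|\le CS$. In particular
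$$|\xi(\varphi_sp)|=|D\varphi_s(p)\,\xi(p)|\le CS\delta<\epsilon .$$
By continuity the bound holds for all $|s|\le S$. A unimodular $2\times2$ matrix has the same norm as its inverse, so the derivative across the segment is at most $CS^2$. ∎

**Theorem 2.** *Let $H$ be real analytic. Equation (1) is globally well posed in $C^\infty(T^2)$ if and only if $H$ has no nondegenerate saddle. If there is such a saddle, smooth data still have global continuous leafwise solutions satisfying (6). For generic smooth data these solutions are unbounded in every Hölder norm on every interval $[0,T]$, and (6) is optimal in the sense of Theorem 1(c).*

*Proof.* Without a nondegenerate saddle, combine Propositions 4 and 5 with Theorem 1(a), applied to $\pm\xi$. The bounds of Proposition 4 are uniform on bounded sets of data, so continuous dependence holds on every finite interval.

Otherwise use Proposition 4 and Theorem 1(c), with $y'$ the saddle and $y$ another point of its stable manifold. ∎

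Degenerate saddles are harmless. The function
$$h=\sin\theta+\sin\psi-\sin(\theta+\psi)$$
has a maximum, a minimum and one degenerate saddle, so it gives a well-posed equation. The function $h=\cos\theta+\cos\psi$ does not.

## 5. Lax-pair representation

### 5.1 The KdV equation with analytic data

The fields in [1] are analytic, and a meagre set could contain all analytic data. The Lax pair gives a separate obstruction for them, at each individual time. The failure of KdV to preserve exponential decay is studied in [13, 14], and comparing scattering data at two times goes back at least to [15].

**Theorem 3.** *Let $H$ and $u_0$ be real analytic. Let $x\mapsto\varphi_xp$ be a nonconstant orbit tending to nondegenerate saddles $p_\pm$ as $x\to\pm\infty$. Suppose that $u(t_1)$ is Hölder continuous on $T^2$ for one $t_1\ne0$. Then $u_0(p_+)=u_0(p_-)=c$, and $u_0(\varphi_xp)-c$ is zero or a multi-soliton potential.*

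*Proof.* Put $c_\pm=u_0(p_\pm)$, $q=q_p$ and $U=U_p$. Since $p_\pm$ are zeros of $\xi$, we have $u(t,p_\pm)=c_\pm$. Apply (4) to $U-c_\pm$. It shows that $U-c_\pm$ and its derivatives decay faster than any power at $\pm\infty$, locally uniformly in $t$.

The Lax pair is
$$\mathcal L=\partial^2+U,\qquad\mathcal P=4\partial^3+6U\partial+3U' .$$
For large real $k$, set $k_\pm=\sqrt{k^2+c_\pm}$. Let $f_\pm$ be the solutions of $\mathcal Lf=-k^2f$ that are asymptotic to $e^{ik_\pm x}$ at $\pm\infty$.

The function $(\partial_t-\mathcal P)f_\pm$ solves the same equation. Comparing asymptotics gives
$$\partial_tf_\pm=\mathcal Pf_\pm+ik_\pm(4k^2-2c_\pm)f_\pm .$$
On these solutions $\mathcal Pf=(2U-4k^2)f'-U'f$, which acts tracelessly on $(f,f')$. The Wronskian $W$ of $f_+$ and $f_-$ therefore satisfies

$$W(t,k)=e^{it\Theta(k)}W(0,k),\qquad\Theta=\sum_\pm k_\pm(4k^2-2c_\pm)=8k^3+O(|k|). \tag{14}$$

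*At time $0$.* The stable manifold of $p_+$ is analytic, and the flow on it is analytically linearizable. So for large $x$,
$$q(x)-c_+=\sum_{n\ge1}q_ne^{-n\gamma x},\qquad\gamma>0,\quad|q_n|\le R^n .$$
Substituting $f_+=e^{ik_+x}\sum_{n\ge0}a_ne^{-n\gamma x}$, with $a_0=1$, gives
$$n\gamma(n\gamma-2ik_+)\,a_n=-\sum_{j=1}^nq_ja_{n-j}.$$
In a half-plane $\operatorname{Re}k\ge K$ we have $|n\gamma-2ik_+|\ge1$. Hence $|a_n|\le R_1^n$ uniformly in $k$, and the series converges on a fixed half-line.

Treat $f_-$ in the same way, and solve the differential equation across the remaining finite interval. We find that $W(0,k)$ is holomorphic for $\operatorname{Re}k\ge K$, with $|W(0,k)|\le e^{C|k|}$.

*At time $t_1$.* Hölder continuity implies that $U(t_1,x)-c_\pm=O(e^{-4\delta|x|})$ at $\pm\infty$, for some $\delta>0$. The Volterra equations for $f_\pm$ then make $W(t_1,k)$ holomorphic and $O(|k|)$ in the half-strip $\operatorname{Re}k\ge K$, $|\operatorname{Im}k|\le\delta$, after increasing $K$. Identity (14) extends to this half-strip.

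On the edge $\operatorname{Im}k=-\delta\operatorname{sgn}t_1$, it gives $|W(0,k)|\le Ce^{-c_0|k|^2}$ with $c_0>0$. After a translation, we thus have a function $F(\zeta)$ of exponential type on $\operatorname{Re}\zeta\ge0$ with Gaussian decay on the positive axis.

Such a function vanishes. Indeed, for $A\ge1$, the function $F(\zeta)e^{A\zeta^{3/2}}$ is bounded on the positive axis. On the rays $\arg\zeta=\pm5\pi/12$ it is bounded independently of $A$. By Phragmén–Lindelöf it is bounded in each of the two sectors, and then in their union by a constant independent of $A$. Letting $A\to\infty$ gives $F=0$.

*Conclusion.* At time $0$, the Wronskian is real analytic in $E=k^2$ for $E>-\min(c_+,c_-)$, and continuous at the endpoint. It therefore vanishes on this closed half-line.

Suppose that $c_+\ne c_-$. At the endpoint, one of $f_\pm$ is real and nonzero. The other is asymptotic to $e^{i\tau x}$ with $\tau>0$, so it is not a multiple of a real function. Their Wronskian cannot vanish, a contradiction.

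Hence $c_+=c_-=c$, and $q-c$ has zero reflection coefficient. An exponentially decaying reflectionless potential is zero or a multi-soliton [16]. ∎

For example, take $h=\cos\theta+\cos\psi$ and $u_0=\cos\theta$. The segment $\theta+\psi=\pi$ joins the saddles $(0,\pi)$ and $(\pi,0)$, where $u_0$ equals $1$ and $-1$. The solution is global and continuous, but it is not Hölder continuous at any $t\ne0$.

### 5.2 The Burgers equation and the Burgers–KdV mapping

With positive viscosity and nonzero nonlinearity, the Burgers equation of [1] rescales to

$$\partial_tv=\xi^2v+2v\,\xi v. \tag{15}$$

**Proposition 6.** *For every $\xi$ and every $v_0\in C^\infty(M)$, equation (15) has a unique smooth solution on $[0,\infty)\times M$.*

*Proof.* Put $I(s,p)=\int_0^sv_0(\varphi_\tau p)\,d\tau$. The Cole–Hopf formula [17] along each orbit gives
$$v(t,p)=\frac{\int e^{-y^2/4}\,v_0(\varphi_{y\sqrt t}\,p)\,e^{I(y\sqrt t,\,p)}\,dy}{\int e^{-y^2/4}\,e^{I(y\sqrt t,\,p)}\,dy}.$$
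We have $|I|\le C|s|$, and all derivatives of the flow grow at most exponentially. The Gaussian therefore allows differentiation under both integrals to any order. They are smooth in $(\sqrt t,p)$ and even in $\sqrt t$, so they are smooth in $(t,p)$. The denominator is positive. Uniqueness follows from the maximum principle. ∎

**Corollary.** *Suppose that (P) fails, as it does when $H$ has a nondegenerate saddle. Let $\Phi:C^\infty(M)\to C^\infty(M)$ be continuous. Consider the Burgers solutions $v$ for which $\Phi(v(t))$ solves (1) for short times, possibly after an increasing continuous change of time. Their images $\Phi(v_0)$ form a meagre set.*

*Proof.* The KdV solution $\Phi(v(t))$ is continuous in time with values in $C^\infty(M)$. Its datum therefore lies in the meagre set of Theorem 1(b). ∎

The corollary covers the Miura map $v\mapsto-v^2-\xi v$ used in [1], every other differential substitution, and continuous nonlocal maps.

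## 6. Concluding Remarks

The Lax pair of (1) exists for every $H$, but a smooth evolution exists only when $H$ has no nondegenerate saddle. The reason is that KdV transports high frequencies over arbitrarily long stretches of an orbit with only a polynomial penalty. It therefore detects any superpolynomial growth of $D\varphi_{-s}$. The Gaussian kernel of the Burgers equation absorbs even exponential growth.

For a general flow we proved existence only locally in time. Theorem 1(a), however, propagates smoothness on the whole interval of leafwise existence. Any global bound in $C_b^\infty$ that is uniform on bounded sets of data therefore makes it global. That problem on the line is the subject of [7], which we have not used. We have not treated complex vector fields or the higher flows of the hierarchy.
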